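\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{ytableau}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\T{\mathcal{T}}
\def\Q{\mathcal{Q}}
\def\PP{\mathbb{P}}
\def\inv{\mathsf{inv}}
\def\quinv{\mathsf{quinv}}
\def\maj{\mathsf{maj}}
\def\Des{\mathsf{Des}}
\def\des{\mathsf{des}}
\def\pro{\mathsf{pro}}
\def\dd{\mathsf{d}}

\title[Optimal equidistributions of $\mu$-Mahonian statistics]{Optimal equidistributions of $\mu$-Mahonian statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
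The modified Macdonald polynomial $\tilde H_\mu(X;q,t)$ enumerates the fillings of $\mu$ by content, by $\maj$, and by either $\inv$ or $\quinv$. Settling a conjecture of Ayyer, Mandelshtam and Martin, Jin and Lin proved that $(\inv,\maj)$ and $(\quinv,\maj)$ are equidistributed on each row-equivalency class, and that for rectangular shapes so are $(\inv,\quinv,\maj)$ and $(\quinv,\inv,\maj)$.

We determine how far both statements extend. In the first, $\maj$ can be replaced by a vector of descent numbers, which we call the profile. For shapes with at least two rows this is optimal: a sum of arbitrary functions of the individual columns can replace $\maj$ if and only if it is determined by the class and the profile. The second statement holds if and only if $\mu_r-\mu_{r+1}\le 1$ for $2\le r<\ell(\mu)$, so it is true for all staircases, hooks and two-row shapes. We also find all the ways of mixing $\inv$ and $\quinv$ over pairs of columns that give a formula for $\tilde H_\mu(X;q,t)$.
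\end{abstract}
\maketitle

\section{Introduction}
The {\em modified Macdonald polynomials} $\tilde H_\mu(X;q,t)$ of Garsia and Haiman \cite{GH93} are plethystic transforms of Macdonald's symmetric functions \cite{Mac95}. Two expansions over the set $\T(\mu)$ of fillings of the Young diagram of $\mu$ by positive integers are
\begin{align}\label{E:H}
\tilde H_\mu(X;q,t)=\sum_{\tau\in\T(\mu)}x^\tau t^{\maj(\tau)}q^{\inv(\tau)}
=\sum_{\tau\in\T(\mu)}x^\tau t^{\maj(\tau)}q^{\quinv(\tau)}.
\end{align}
The first is due to Haglund, Haiman and Loehr \cite{HHL05}. The second was conjectured by Corteel, Haglund, Mandelshtam, Mason and Williams \cite{CHMMW} and proved by Ayyer, Mandelshtam and Martin \cite{AMM}. The statistics are recalled in Section \ref{S:2}.

The {\em row-equivalency class} $[\sigma]$ consists of the fillings obtained from $\sigma$ by permuting entries within rows. Confirming \cite[Conjecture 10.3]{AMM}, Jin and Lin \cite[Theorem 1.1]{JL24} showed that
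\begin{align}\label{E:T1}
\sum_{\tau\in[\sigma]}t^{\maj(\tau)}q^{\inv(\tau)}=\sum_{\tau\in[\sigma]}t^{\maj(\tau)}q^{\quinv(\tau)}
\end{align}
for every $\sigma$, and that
\begin{align}\label{E:T2}
\sum_{\tau\in[\sigma]}t^{\maj(\tau)}q^{\inv(\tau)}u^{\quinv(\tau)}=\sum_{\tau\in[\sigma]}t^{\maj(\tau)}u^{\inv(\tau)}q^{\quinv(\tau)}
\end{align}
when $\mu$ is a rectangle. They also gave a class of shape $(3,3,1)$ on which (\ref{E:T2}) fails. In this paper we ask what can take the place of $\maj$ in (\ref{E:T1}), and for which shapes (\ref{E:T2}) holds.

Let $\mu$ have $\ell$ rows and $n=\mu_1$ columns, of heights $h_1\ge\cdots\ge h_n$. Write $\tau_j$ for the $j$th column of $\tau$, and $\des(\tau_j)$ for its number of descents. Let $\dd_k(\tau)$ be the number of descents of $\tau$ inside the rectangle formed by the lowest $k$ rows and the first $\mu_k$ columns. The {\em profile} of $\tau$ is
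\begin{align*}
\pro(\tau)=\big(\dd_2(\tau),\ldots,\dd_\ell(\tau);\ \des(\tau_1),\ldots,\des(\tau_{\mu_\ell})\big).
\end{align*}
It refines the major index, because $\maj=\dd_2+\cdots+\dd_\ell$. A {\em column statistic} is a function
\begin{align*}
f(\tau)=f_1(\tau_1)+\cdots+f_n(\tau_n),
\end{align*}
where each $f_j$ is an arbitrary real function on words of length $h_j$. Examples are $\maj$, any weighted count of descents, and any count of peaks, inversions or patterns within columns. Our first result describes every identity of type (\ref{E:T1}) for such statistics.

\begin{theorem}\label{T:A}
The pairs $(\inv,\pro)$ and $(\quinv,\pro)$ are equidistributed on every row-equivalency class. Moreover, if $\ell\ge2$ and $f,g$ are column statistics on $\T(\mu)$, then the following are equivalent.
\begin{enumerate}
\item[(a)] The pairs $(\inv,f)$ and $(\quinv,g)$ are equidistributed on every row-equivalency class.
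\item[(b)] We have $f=g$, and $f(\tau)$ depends only on $[\tau]$ and $\pro(\tau)$.
\item[(c)] We have $f=g$, and there are real numbers $\alpha_k$ and real functions $\phi_r,\gamma_j$ such that
\begin{align}\label{E:form}
f(\tau)=\sum_{(r,j)\in\mu}\phi_r(\tau(r,j))+\sum_{k=2}^{\ell-1}\alpha_k\dd_k(\tau)+\sum_{j=1}^{\mu_\ell}\gamma_j(\des(\tau_j)),
\end{align}
where $\gamma_1$ may also depend on the entries in rows of length one.
\end{enumerate}
\end{theorem}

One consequence is that the whole descent set can replace $\maj$ exactly for hooks and for shapes with at most two rows (Corollary \ref{C:weights}). Our second result gives the exact range of (\ref{E:T2}).

\begin{theorem}\label{T:B}
For a partition $\mu$ with $\ell$ parts, the following are equivalent.
\begin{enumerate}
\item[(a)] We have $\mu_r-\mu_{r+1}\le1$ for all $2\le r<\ell$.
\item[(b)] The triples $(\inv,\quinv,\pro)$ and $(\quinv,\inv,\pro)$ are equidistributed on every row-equivalency class of $\T(\mu)$.
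\item[(c)] Equation (\ref{E:T2}) holds for every $\sigma\in\T(\mu)$.
\item[(d)] The series $\sum_{\tau\in\T(\mu)}x^\tau q^{\inv(\tau)}u^{\quinv(\tau)}$ is symmetric in $q$ and $u$.
\end{enumerate}
\end{theorem}

Thus, for every shape outside (a), the symmetry fails even after we set $t=1$ and sum over all classes of a given content.

The proofs pass through statistics lying between $\inv$ and $\quinv$. Let $G$ be a set of pairs $(i,j)$ with $1\le i<j\le n$. The statistic $\nu_G$ counts the queue inversion triples between columns $i$ and $j$ for $(i,j)\in G$, and the inversion triples for all other pairs of columns. For $i<j$, write $j\prec i$ if $(i,j)\in G$, and $i\prec j$ otherwise. We call $G$ {\em admissible} if $\prec$ is a total order and there are no $i<p<j$ with
\begin{align}\label{E:forbid}
h_i>h_p=h_j\ge2\quad\mbox{and}\quad j\prec i\prec p.
\end{align}
The empty set and the set of all pairs are admissible, and they give $\inv$ and $\quinv$. For the shapes of Theorem \ref{T:B}, all $n!$ total orders are admissible.

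\begin{theorem}\label{T:C}
If $G$ is admissible, then $(\nu_G,\pro)$ and $(\inv,\pro)$ are equidistributed on every row-equivalency class, and hence
\begin{align}\label{E:HG}
\tilde H_\mu(X;q,t)=\sum_{\tau\in\T(\mu)}x^\tau t^{\maj(\tau)}q^{\nu_G(\tau)}.
\end{align}
If $G$ is not admissible, then (\ref{E:HG}) fails already at $t=1$; that is, $\nu_G$ is not $\mu$-Mahonian.
\end{theorem}

All the equidistributions come from explicit bijections, each a product of at most $\binom n2$ involutions acting on two columns. The converse statements are proved by examining classes whose rows are almost constant.

\begin{remark}
Operators that flip segments of two columns go back to Loehr and Niese \cite{LN12}, and they are the main tool of \cite{JL24}. For columns of unequal heights, the involution used below is, up to the order in which the two columns are written, the column exchange bijection of Kim, Lee and Oh \cite[Proposition 4.3]{KLO}. We use the block description of it given by Dantas e Moura and Mandelshtam \cite[Section 4]{DM}. For equal heights it is closely related to the involution $\phi_i$ of \cite{JL24}, and we prove the properties we need for both cases at once. The first sentence of Theorem \ref{T:A} builds directly on these maps. The three classifications are, to our knowledge, new.

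When $G$ is admissible and contains no pair of columns of equal height, (\ref{E:HG}) is the formula for rearranged diagrams of Haglund, Haiman and Loehr \cite[Theorem 5.1.1]{HHL08}. Jin and Lin \cite{JL25} extended (\ref{E:T1}) in another direction, to sixteen statistics defined by quadruples of entries. For the $q$-Whittaker and Hall--Littlewood specializations, see \cite{AS,Bha,BRV}. In particular, Bhattacharya, Ratheesh and Viswanath \cite{BRV} found that $\inv+\quinv$ is constant on the column strict fillings of a class. Lemma \ref{L:sum} computes this sum for all fillings.
\end{remark}

Section \ref{S:2} fixes notation, and Section \ref{S:3} defines the exchange operator. Section \ref{S:4} outlines the proofs and states two auxiliary theorems, which are established in Section \ref{S:5}. Theorems \ref{T:B} and \ref{T:C} are proved in Section \ref{S:6}, and Theorem \ref{T:A} in Section \ref{S:7}.

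\section{Preliminaries and notations}\label{S:2}
Let $\PP$ be the set of positive integers, let $[a,b]=\{a,\ldots,b\}$, and let $\chi(S)$ be $1$ or $0$ according as the statement $S$ is true or false. Diagrams are drawn in the French way: the box $(r,j)$ lies in row $r$ from the bottom and column $j$ from the left. We put $\mu_{\ell+1}=0$ and $x^\tau=\prod_{z\in\mu}x_{\tau(z)}$. Columns are read upwards, so $\tau_j=(\tau(1,j),\ldots,\tau(h_j,j))$.

For a word $v\in\PP^h$, set $v_0=\infty$ and $v_{h+1}=0$. The same convention applies to the columns of a filling. Define
\begin{align*}
\Des(v)=\{r\in[2,h]:v_r>v_{r-1}\},\qquad \des(v)=|\Des(v)|,\qquad \des_k(v)=|\Des(v)\cap[2,k]|.
\end{align*}
The {\em descent set} $\Des(\tau)$ of a filling consists of the boxes $(r,j)$ with $r\in\Des(\tau_j)$. Then
\begin{align*}
\dd_k(\tau)=\sum_{j\le\mu_k}\des_k(\tau_j),\qquad
\maj(\tau)=\sum_{(r,j)\in\Des(\tau)}(h_j-r+1)=\sum_{k=2}^\ell\dd_k(\tau).
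\end{align*}

The function
\begin{align}\label{E:Q}
\Q(a,b,c)=\chi(a>c)+\chi(c>b)-\chi(a>b)
\end{align}
equals $1$ if $a<b<c$, $b<c<a$, $c<a<b$ or $a=b\ne c$, and it equals $0$ otherwise. It satisfies
\begin{align}\label{E:Qsym}
\Q(a,b,c)+\Q(c,b,a)=\chi(a\ne c),\qquad \Q(a,b,c)+\Q(a,c,b)=\chi(b\ne c).
\end{align}
For words $v\in\PP^h$ and $w\in\PP^k$ with $h\ge k$, and for $1\le r\le k$, put
\begin{align*}
\iota_r=\Q(v_r,v_{r-1},w_r),\qquad \kappa_r=\Q(v_{r+1},v_r,w_r).
\end{align*}
The two columns have an {\em inversion triple in row $r$} if $\iota_r=1$, and a {\em queue inversion triple in row $r$} if $\kappa_r=1$. With $\inv(v,w)=\sum_r\iota_r$ and $\quinv(v,w)=\sum_r\kappa_r$, the statistics in (\ref{E:H}) are
\begin{align*}
\inv(\tau)=\sum_{i<j}\inv(\tau_i,\tau_j),\qquad \quinv(\tau)=\sum_{i<j}\quinv(\tau_i,\tau_j).
\end{align*}
For words of any lengths, let $A(v,w)=|\{r:v_r>w_r\}|+|\{r:w_{r+1}>v_r\}|$, where the auxiliary letters $0$ and $\infty$ are not used. By (\ref{E:Q}), for $h\ge k$,
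\begin{align}\label{E:A}
\inv(v,w)=A(v,w)-\des_k(v),\qquad \quinv(v,w)=A(w,v)-\des_{k+1}(v).
\end{align}

\section{Blocks and exchange operators}\label{S:3}
Consider a square $\begin{smallmatrix}a&b\\c&d\end{smallmatrix}$ of letters, and let
\begin{align*}
\Lambda=\chi(a>c)+\chi(b>d)-\chi(a>d)-\chi(b>c).
\end{align*}
Following \cite{DM}, we call the two rows of the square {\em intertwined} if $\Lambda\ne0$. This means that exactly one of $a,b$ lies in the half-open interval $(\min(c,d),\max(c,d)]$. Equivalently, exactly one of $c,d$ lies in $[\min(a,b),\max(a,b))$. The condition forces $a\ne b$ and $c\ne d$, and it does not depend on the order of the letters within the rows.

\begin{definition}[Exchange operator $\psi$]
Let $v\in\PP^h$ and $w\in\PP^k$ with $h\ge k$. A {\em block} of $(v,w)$ is a maximal interval $[s,e]\subseteq[1,k]$ such that $(v_{r+1},w_{r+1})$ and $(v_r,w_r)$ are intertwined for all $s\le r<e$. To {\em flip} the block is to interchange $v_r$ and $w_r$ for all $r\in[s,e]$. The pair $\psi(v,w)$ is obtained by flipping every block $[s,e]$ with $\iota_s\ne\kappa_e$. For $i<j$, the operator $\psi_{ij}$ on $\T(\mu)$ applies $\psi$ to $(\tau_i,\tau_j)$ and leaves the other columns alone.
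\end{definition}

The columns $i$ and $j$ need not be adjacent, and the shape never changes.

\begin{example}\label{Ex:1}
Let $v=(7,8,5,6)$ and $w=(2,3,9)$. Then $(\iota_1,\iota_2,\iota_3)=(1,0,1)$ and $(\kappa_1,\kappa_2,\kappa_3)=(0,1,0)$. The only block is $[1,3]$. Since $\iota_1\ne\kappa_3$, we get $\psi(v,w)=((2,3,9,6),(7,8,5))$.
\end{example}

\section{Roadmap for the proofs}\label{S:4}
The bijections rest on the following properties of $\psi$.

\begin{theorem}\label{T:psi}
For $h\ge k$, the map $\psi$ is an involution on $\PP^h\times\PP^k$. If $\psi(v,w)=(v',w')$, then
\begin{align}
\label{E:psi1}(\inv,\quinv)(v',w')&=(\quinv,\inv)(v,w),\\
\label{E:psi2}\des_r(v')+\des_r(w')&=\des_r(v)+\des_r(w)&&\mbox{if } r\le k,\\
\label{E:psi3}\des_r(v')&=\des_r(v)&&\mbox{if } r>k\mbox{ or }r=h.
\end{align}
\end{theorem}

Given an admissible set $G$, list its pairs $(i,j)$ by increasing $j$, and for fixed $j$ by decreasing $i$ with respect to $\prec$. Let $\varphi_G$ be the map that applies the operators $\psi_{ij}$ in this order. When $G$ consists of all pairs we write $\varphi$ for $\varphi_G$; it applies $\psi_{12},\psi_{13},\psi_{23},\psi_{14},\ldots,\psi_{n-1,n}$ in turn.

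\begin{theorem}\label{T:phi}
If $G$ is admissible, then $\varphi_G$ permutes each row-equivalency class, and
\begin{align*}
(\nu_G,\pro)(\varphi_G(\tau))=(\inv,\pro)(\tau).
\end{align*}
\end{theorem}

This gives the first assertions of Theorems \ref{T:A} and \ref{T:C}. For the shapes of Theorem \ref{T:B} we show that $\inv+\quinv$ depends only on the class and the profile, so that $\varphi$ interchanges $\inv$ and $\quinv$. The converses in Theorems \ref{T:B} and \ref{T:C} are read off from fillings in which at most two entries differ from $1$.

For the classification in Theorem \ref{T:A}, we start from an arbitrary filling with constant rows and alter one or two entries. The lowest powers of $q$ over the resulting classes give linear relations among the values of the $f_j$, and these relations force (\ref{E:form}).

\section{Involution on pairs of columns}\label{S:5}
\subsection{Proof of Theorem \ref{T:psi}}
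We begin with a single square.

\begin{lemma}\label{L:square}
Consider a square $\begin{smallmatrix}a&b\\c&d\end{smallmatrix}$.
\begin{enumerate}
\item[(i)] If its rows are not intertwined, then $\Q(a,c,b)=\Q(a,d,b)$ and $\Q(a,c,d)=\Q(b,c,d)$.
\item[(ii)] If its rows are intertwined, then
\begin{gather}
\label{E:sq1}\Q(a,c,b)=\Q(a,c,d)=1-\Q(a,d,b)=1-\Q(b,c,d),\\
\label{E:sq2}\chi(b>d)-\chi(a>c)=\chi(c>d)-\chi(a>b).
\end{gather}
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{E:Q}), both $\Q(a,d,b)-\Q(a,c,b)$ and $\Q(b,c,d)-\Q(a,c,d)$ equal $\Lambda$. Since $\Q$ takes only the values $0$ and $1$, this proves (i) and (\ref{E:sq1}). Expanding $\Q(a,c,b)+\Q(b,c,d)=1$ and using $c\ne d$ gives (\ref{E:sq2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:psi}]
Flips do not change the decomposition into blocks. A row with $v_r=w_r$ is a block by itself, and it is never flipped because $\iota_r=\kappa_r=0$. Let $[s,e]$ be any other block, and consider the effect of flipping it alone.

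For $s\le r<e$ we have $\iota_{r+1}=\kappa_r$, and the flip preserves this common value, by (\ref{E:sq1}) and (\ref{E:Qsym}). By (\ref{E:Qsym}), the flip replaces $\iota_s$ and $\kappa_e$ by $1-\iota_s$ and $1-\kappa_e$. The only other terms involving a moved letter are $\kappa_{s-1}$, if $s>1$, and $\iota_{e+1}$, if $e<k$. These are unchanged by Lemma \ref{L:square}(i). So the flip does not alter the set of blocks selected by $\psi$, and $\psi$ is an involution. Moreover, $\psi$ interchanges the values of $\iota_s$ and $\kappa_e$ in every block, which proves (\ref{E:psi1}).

The flip preserves the total number of descents of the two words in each row $r\le k$. This is clear inside the block, and at its borders it is the equation $\Lambda=0$. Hence (\ref{E:psi2}) holds. Finally, by (\ref{E:Q}) and (\ref{E:sq2}), the flip increases $\des(v)$ by
\begin{align*}
\big(\iota_s-\chi(v_s>w_s)\big)+\sum_{r=s}^{e-1}\big(\chi(v_r>w_r)-\chi(v_{r+1}>w_{r+1})\big)+\big(\kappa_e-\chi(w_e>v_e)\big).
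\end{align*}
This equals $\iota_s+\kappa_e-1$, which is zero when $\iota_s\ne\kappa_e$. The descents of $v$ above row $k+1$ are untouched, so (\ref{E:psi3}) follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:phi}}
Each $\psi_{ij}$ permutes every class. It preserves $\dd_r$, by (\ref{E:psi2}) if $r\le h_j$ and by (\ref{E:psi3}) if $r>h_j$. It preserves $\des(\tau_i)$ by (\ref{E:psi3}), and if $h_j=\ell$ then it also preserves $\des(\tau_j)$ by (\ref{E:psi2}). So $\psi_{ij}$ preserves the profile.

Fix $(i,j)\in G$, and let $H$ be the set of pairs listed before it. It suffices to prove
\begin{align}\label{E:step}
\nu_{H\cup\{(i,j)\}}(\psi_{ij}(\tau))=\nu_H(\tau).
\end{align}
The pair $(i,j)$ contributes equally to both sides by (\ref{E:psi1}). Let $p$ be a third column. We show that $\psi_{ij}$ preserves the joint contribution of the two pairs formed by $p$ with $i$ and with $j$. The sums
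\begin{align*}
A^-=A(\tau_p,\tau_i)+A(\tau_p,\tau_j),\qquad A^+=A(\tau_i,\tau_p)+A(\tau_j,\tau_p)
\end{align*}
are preserved, since $\psi_{ij}$ only interchanges entries within rows. If $p<j$, then the pair formed by $i$ and $p$ lies in $H$ exactly when it lies in $G$. Also, since $j\prec i$, we have $(p,j)\in H$ exactly when $i\prec p$. By (\ref{E:A}), the joint contribution is as follows, up to terms depending only on $\tau_p$.
\begin{enumerate}
\item If $p<i$, then both pairs lie in $H$ or neither does. The contribution is $A^+$ or $A^-$.
\item If $p>j$, then neither pair lies in $H$. The contribution is $A^+-\des_{h_p}(\tau_i)-\des_{h_p}(\tau_j)$, and (\ref{E:psi2}) applies.
\item If $i<p<j$ and $p\prec i$, then $(i,p)\in H$ and $(p,j)\notin H$. The contribution is $A^--\des_{h_p+1}(\tau_i)$, and (\ref{E:psi3}) applies.
\item If $i<p<j$ and $i\prec p$, then $(i,p)\notin H$ and $(p,j)\in H$. The contribution is $A^+-\des_{h_p}(\tau_i)$. Since (\ref{E:forbid}) is excluded, we have $h_p>h_j$, or $h_p=h_i$, or $h_p=1$. In the first two cases (\ref{E:psi3}) applies, and in the third $\des_{h_p}=0$.
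\end{enumerate}
This proves (\ref{E:step}).\qed

\begin{example}
Let $\mu=(3,3,2,1)$. The first two columns of $\tau$ below are those of Example \ref{Ex:1}. The operator $\psi_{13}$ fixes the middle filling, and $\psi_{23}$ flips two blocks of one row each.
\begin{align*}
\tau=\begin{ytableau}6\\5&9\\8&3&1\\7&2&4\end{ytableau}
\ \xrightarrow{\ \psi_{12}\ }\
\begin{ytableau}6\\9&5\\3&8&1\\2&7&4\end{ytableau}
\ \xrightarrow{\ \psi_{23}\circ\psi_{13}\ }\
\begin{ytableau}6\\9&5\\3&1&8\\2&4&7\end{ytableau}=\varphi(\tau)
\end{align*}
Here $(\inv,\quinv)(\tau)=(3,2)$ and $(\inv,\quinv)(\varphi(\tau))=(2,3)$. The descent sets differ, but both fillings have $(\dd_2,\dd_3,\dd_4)=(2,3,2)$.
\end{example}

\section{Proofs of Theorems \ref{T:B} and \ref{T:C}}\label{S:6}
\subsection{The sum of the two statistics}
Let $C(\tau)$ be the number of pairs of boxes in a common row with different entries, plus the number of pairs of boxes in consecutive rows whose upper entry is larger than the lower one. Clearly $C$ is constant on each class.

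\begin{lemma}\label{L:sum}
For every $\tau\in\T(\mu)$,
\begin{align}\label{E:sum}
\inv(\tau)+\quinv(\tau)=C(\tau)-\sum_{k=2}^{\ell}(\mu_{k-1}-\mu_{k+1})\dd_k(\tau)-\sum_{j=1}^n(\mu_{h_j}+\mu_{h_j+1}+1-2j)\des(\tau_j).
\end{align}
Consequently, (a) implies (b) in Theorem \ref{T:B}.
\end{lemma}
\begin{proof}
The sum of $A(\tau_i,\tau_j)+A(\tau_j,\tau_i)$ over $i<j$ equals $C(\tau)-|\Des(\tau)|$. When (\ref{E:A}) is summed over all pairs of columns, a descent $(r,j)$ is subtracted $\mu_r-j$ times in $\inv$ and $\mu_{r-1}-j$ times in $\quinv$. Hence
\begin{align*}
\inv(\tau)+\quinv(\tau)=C(\tau)-\sum_{(r,j)\in\Des(\tau)}(\mu_{r-1}+\mu_r+1-2j).
\end{align*}
Now (\ref{E:sum}) follows from $\mu_{r-1}+\mu_r=\mu_{h_j}+\mu_{h_j+1}+\sum_{k=r}^{h_j}(\mu_{k-1}-\mu_{k+1})$.

Assume (a), and consider the last sum in (\ref{E:sum}). If $h_j=1$, then $\des(\tau_j)=0$. If $2\le h_j<\ell$, then $j=\mu_{h_j}=\mu_{h_j+1}+1$, so the coefficient of $\des(\tau_j)$ vanishes. If $h_j=\ell$, then $\des(\tau_j)$ is part of the profile. Therefore $\varphi$ preserves $\inv+\quinv$. As $\quinv(\varphi(\tau))=\inv(\tau)$, we also have $\inv(\varphi(\tau))=\quinv(\tau)$.
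\end{proof}

\subsection{Fillings with two entries equal to $2$}
Let $\T_2(\mu)$ be the set of fillings with two entries equal to $2$ and all others equal to $1$. For $2\le r<\ell$, let $\mathcal K_r\subseteq\T_2(\mu)$ be the class with one $2$ in row $r$ and one in row $r+1$.

\begin{lemma}\label{L:two}
Suppose that the relation $\prec$ defined by $G$ is a total order.
\begin{enumerate}
\item[(i)] On every class in $\T_2(\mu)$ other than the $\mathcal K_r$, the statistics $\nu_G$ and $\inv$ are equidistributed, and so are $(\inv,\quinv)$ and $(\quinv,\inv)$.
\item[(ii)] Let $\tau\in\mathcal K_r$ have its $2$'s in the boxes $(r,i)$ and $(r+1,j)$, and let $s=\mu_{r+1}$. Then
\begin{align}\label{E:two}
\nu_G(\tau)=\begin{cases}i+j-3+\chi(j\prec i)&\mbox{if }i\ne j,\\
j+s-2+|\{p\in[s+1,\mu_r]:p\prec j\}|&\mbox{if }i=j.\end{cases}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A constant row has no triples of either kind, and $\Q(1,b,c)=\Q(0,b,c)$ for $b,c\in\PP$. So if no $2$ lies above row $2$, we may delete all higher rows. For a shape with at most two rows, every total order is admissible and condition (a) of Theorem \ref{T:B} is void. Thus Theorem \ref{T:phi} and Lemma \ref{L:sum} apply.

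In the remaining classes, the $2$'s lie in a single row $r\ge3$ or in two non-adjacent rows. Then $\iota_r=\kappa_r=\chi(v_r<w_r)$ for every pair of columns $(v,w)$ and every $r\ge2$. If the bottom row has a $2$ in column $i$, then that row contributes
\begin{align}\label{E:bottom}
|\{p:i\prec p\}|
\end{align}
to $\nu_G$, independently of the other rows. This number runs through $[0,n-1]$ as $i$ varies. It equals $n-i$ for $\inv$ and $i-1$ for $\quinv$. Both claims follow.

(ii) Suppose $i\ne j$. A column of $1$'s forms one triple of each kind with each of the columns $i,j$ lying to its right, and none with those lying to its left. This gives $i+j-3$. If $i<j$, the columns $i$ and $j$ have no inversion triple and one queue inversion triple. If $j<i$, it is the other way round. In both cases they contribute $\chi(j\prec i)$.

Suppose $i=j$. Each column $p<j$ forms two triples of each kind with column $j$. A column $p>j$ forms only triples $(2,2,1)$ with it: one of each kind if $p\le s$, a single queue inversion triple if $s<p\le\mu_r$, and none if $p>\mu_r$. Adding up gives (\ref{E:two}).
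\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Lemma \ref{L:sum} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c)$\Rightarrow$(d) is immediate. Assume (d). Then $(\inv,\quinv)$ is symmetrically distributed on $\T_2(\mu)$, and hence on the union of the $\mathcal K_r$ by Lemma \ref{L:two}(i). By (\ref{E:two}), the difference $\quinv-\inv$ on $\mathcal K_r$ equals $\pm1$ when $i\ne j$, and it equals $\mu_r-\mu_{r+1}\ge0$ when $i=j$. It is never less than $-1$, so by symmetry it never exceeds $1$. This is (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
The first assertion follows from Theorem \ref{T:phi} and (\ref{E:H}). Conversely, assume that (\ref{E:HG}) holds at $t=1$. Then $\nu_G$ and $\inv$ are equidistributed on the fillings of each content.

Consider first the fillings with a single $2$, in the box $(r,i)$, and all other entries $1$. If $r\ge2$, then $\nu_G=\inv=i-1$. If $r=1$, then $\nu_G$ is given by (\ref{E:bottom}) for any $G$. So the numbers (\ref{E:bottom}) are $0,1,\ldots,n-1$ in some order. A tournament with these scores is transitive, and hence $\prec$ is a total order.

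Next we compute $\sum_{\tau\in\mathcal K_r}(q^{\nu_G(\tau)}-q^{\inv(\tau)})$ from (\ref{E:two}). For distinct $i,j\le s$, the fillings indexed by $(i,j)$ and $(j,i)$ together have weight $q^{i+j-3}(1+q)$ for every $G$, so they cancel. For $j\le s$, put $S_{r,j}=\{a\in[1,\mu_r-s]:s+a\prec j\}$. The fillings with this $j$ and with $i=j$ or $i>s$ have total weight
\begin{align*}
q^{j+s-2}\Big(q^{|S_{r,j}|}+\sum_{a=1}^{\mu_r-s}q^{a-\chi(a\in S_{r,j})}\Big).
\end{align*}
For $\inv$, all the sets $S_{r,j}$ are empty. Together with Lemma \ref{L:two}(i), this gives
\begin{align*}
0=\sum_{\tau\in\T_2(\mu)}\big(q^{\nu_G(\tau)}-q^{\inv(\tau)}\big)
=(q-1)\sum_{r=2}^{\ell-1}\sum_{j=1}^{\mu_{r+1}}q^{j+\mu_{r+1}-3}\Big(\sum_{a=1}^{|S_{r,j}|}q^{a}-\sum_{a\in S_{r,j}}q^{a}\Big).
\end{align*}
At $q=2$ each bracket on the right is at most zero, with equality only if $S_{r,j}=[1,|S_{r,j}|]$. So every $S_{r,j}$ is an initial interval, which says that (\ref{E:forbid}) does not occur.
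\end{proof}

\section{Proof of Theorem \ref{T:A}}\label{S:7}
Theorem \ref{T:phi} gives the first sentence of Theorem \ref{T:A} and the implication (b)$\Rightarrow$(a), while (c)$\Rightarrow$(b) is clear. It remains to prove (a)$\Rightarrow$(c). We use only the following consequence of (a): for every $\sigma$,
\begin{align}\label{E:L}
\sum_{\tau\in[\sigma]}f(\tau)q^{\inv(\tau)}=\sum_{\tau\in[\sigma]}g(\tau)q^{\quinv(\tau)}.
\end{align}
Since $\inv$ and $\quinv$ are equidistributed on $[\sigma]$, we may subtract from both $f$ and $g$ any function that is constant on $[\sigma]$.

\subsection{Moves}
Regard $f_k$ and $g_k$ as functions on $\PP^\ell$ that read only the first $h_k$ letters. For $v\in\PP^\ell$, let $\langle v\rangle$ be the filling whose $r$th row is constant and equal to $v_r$. It is alone in its class, so $f(\langle v\rangle)=g(\langle v\rangle)$.

A {\em move} in row $r$ replaces the letter $a=v_r$ by a letter $b\ne a$, giving a word $w$. Put $N=\mu_r$. The {\em increments} of the move are $\Delta_k=f_k(w)-f_k(v)$ for $1\le k\le N$, and $\Delta^g_k$ is defined likewise from $g_k$. The {\em type} of the move is
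\begin{align*}
(\iota,\kappa)=\big(\Q(a,v_{r-1},b),\ \Q(v_{r+1},a,b)\big).
\end{align*}
If $a<b$, then $\iota=\chi(a\le v_{r-1}<b)$ and $\kappa=1-\chi(a<v_{r+1}\le b)$. Thus an increasing move creates a descent at $r$ exactly when $\iota=1$, and it destroys a descent at $r+1$ exactly when $\kappa=0$. An increasing move and its reverse are called
\begin{itemize}
\item {\em free} if the increasing move has type $(0,1)$; it preserves the descent set;
\item {\em shifts} if it has type $(1,0)$; it carries a descent from $r+1$ to $r$;
\item {\em charged} if $\iota=\kappa$; it changes the number of descents.
\end{itemize}
Free moves and shifts are called {\em neutral}. By (\ref{E:Qsym}), reversing a move complements both $\iota$ and $\kappa$. So a move is neutral exactly when $\iota\ne\kappa$.

For $\varepsilon\in\{0,1\}^N$ and $i\in[1,N]$, define
\begin{align*}
\rho_\varepsilon(i)=\varepsilon_1+\cdots+\varepsilon_{i-1}+(N-i)(1-\varepsilon_i).
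\end{align*}
Suppose that row $r$ of a filling $\tau$ has $b$ in column $i$ and $a$ elsewhere. By (\ref{E:Qsym}), the number of inversion triples in row $r$ is $\rho_\varepsilon(i)$ with $\varepsilon_k=\Q(a,\tau(r-1,k),b)$. The number of queue inversion triples in row $r$ is $\rho_\varepsilon(i)$ with $\varepsilon_k=\Q(\tau(r+1,k),a,b)$. The definition gives three properties.
\begin{enumerate}
\item[(R1)] The map $\rho_\varepsilon$ is a bijection onto $[0,N-1]$. It numbers the $1$'s of $\varepsilon$ from left to right, and then the $0$'s from right to left.
\item[(R2)] Complementing every entry of $\varepsilon$ turns $\rho_\varepsilon$ into $N-1-\rho_\varepsilon$.
\item[(R3)] If $\varepsilon_1=\cdots=\varepsilon_j=1$ and $\varepsilon_j$ is changed to $0$, then the new value at $j$ is $N-1$, and the new value at $i\ne j$ is $\rho_\varepsilon(i)-\chi(j<i)$.
\end{enumerate}

Given a move, let $I(i)$ and $J(i)$ be the values of $\inv$ and $\quinv$ on the filling obtained from $\langle v\rangle$ by writing $b$ in the box $(r,i)$. Then $I=\rho_{(\iota,\ldots,\iota)}$, so $I(i)=i-1$ if $\iota=1$ and $I(i)=N-i$ if $\iota=0$. Also $J=\rho_\varepsilon$, where $\varepsilon$ consists of $\mu_{r+1}$ copies of $\kappa$ followed by copies of $\chi(a<b)$. When $r=\ell$ we have $\kappa=\chi(a<b)$, so $\varepsilon_1=\kappa$ in all cases. These $N$ fillings form a class, and (\ref{E:L}) gives
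\begin{align}\label{E:S}
\sum_{i=1}^N\Delta_iq^{I(i)}=\sum_{i=1}^N\Delta^g_iq^{J(i)}.
\end{align}

We shall use the following procedure twice. Let $r\ge2$, and suppose that all letters of $v$ above row $r$ equal $1$. A move in row $r$ from a letter at most $v_{r-1}$ to a letter larger than $v_{r-1}$ has type $(1,1)$ and satisfies $I=J$. By such moves and their reverses we can change $v_r$ into $1$: directly if $v_r>v_{r-1}$, and by way of a large letter otherwise. We call this {\em clearing row $r$}.

\begin{lemma}\label{L:fg}
We have $f=g$.
\end{lemma}
\begin{proof}
By (\ref{E:S}) and (R1), the function $f_k-g_k$ is unchanged when the rows $\ell,\ell-1,\ldots,2$ are cleared. So it depends only on $v_1$. Fix $a<b$, and let $\Delta_k,\Delta^g_k$ be the increments of the move $a\to b$ in row $1$ of $(a,1,\ldots,1)$. This move is free, and (\ref{E:S}) gives
\begin{align}\label{E:fg1}
\Delta_k=\Delta^g_{n+1-k}\qquad(1\le k\le n).
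\end{align}
Now make the same move in $(a,b,1,\ldots,1)$, and put $s=\mu_2\ge1$. Here $I(k)=n-k$ for all $k$, while $J(k)=n-k$ for $k\le s$ and $J(k)=k-s-1$ for $k>s$. By (\ref{E:S}), this move fixes $f_k-g_k$ for $k\le s$, so $\Delta_k=\Delta^g_k$ for these $k$. The columns $k>s$ have height one, so their increments are the same for the two moves, and (\ref{E:S}) gives $\Delta_k=\Delta^g_{n+1+s-k}$ for $k>s$.

Comparing with (\ref{E:fg1}), we get $\Delta_k=\Delta_{k-s}$ and $\Delta^g_k=\Delta^g_{k-s}$ for $k>s$. Hence $\Delta_k=\Delta^g_k$ for all $k$, and every $f_k-g_k$ is constant. The constants sum to zero because $f(\langle v\rangle)=g(\langle v\rangle)$.
\end{proof}

From now on we take $g_k=f_k$.

\subsection{Two simultaneous moves}
Consider two moves of the same word $v$, in different rows $r$ and $r'$. We mark the data of the second move with primes. Let $\tau^{ij}$ be obtained from $\langle v\rangle$ by writing the two new letters in the boxes $(r,i)$ and $(r',j)$. For $i\in[1,N]$ and $j\in[1,N']$ these fillings form a class, and
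\begin{align}\label{E:fij}
f(\tau^{ij})=f(\langle v\rangle)+\Delta_i+\Delta'_j+\chi(i=j)\delta_i,
\end{align}
where $\delta_i$ is the amount by which the $i$th increment of either move changes when the other move is made first. We call the moves {\em intertwined} if $|r-r'|=1$ and the two pairs (old letter, new letter), placed in their rows, are intertwined.

\begin{lemma}\label{L:indep}
Suppose that the first move is neutral with $N\ge2$, that the second is charged, and that they are not intertwined. Then $\delta_1=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:square}(i), neither move affects the type of the other, and
\begin{align*}
\inv(\tau^{ij})=I(i)+I'(j),\qquad \quinv(\tau^{ij})=J(i)+J'(j).
\end{align*}
Substitute (\ref{E:fij}) into (\ref{E:L}). The terms containing $\Delta_i$ and $\Delta'_j$ cancel by (R1) and (\ref{E:S}), leaving
\begin{align*}
\sum_{i\le\min(N,N')}\delta_i\big(q^{I(i)+I'(i)}-q^{J(i)+J'(i)}\big)=0.
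\end{align*}
We may start from any of the four words related by the two moves, since this changes at most the sign of $\delta_1$. So we may assume that the types are $(0,1)$ and $(1,1)$. Then $I(i)+I'(i)=N-1\ge1$, whereas $J(i)+J'(i)=0$ exactly when $i=1$. The constant term gives $\delta_1=0$.
\end{proof}

\begin{lemma}\label{L:equal}
The increments of a neutral move are all equal: $\Delta_1=\cdots=\Delta_N$.
\end{lemma}
\begin{proof}
Assume $N\ge2$, and put $\beta_i=\Delta_i-\Delta_1$. Let $r'=r+1$ if $r<\ell$, and $r'=\ell-1$ if $r=\ell$. Choose a second move in row $r'$ that is intertwined with the given one. This is possible because the relevant half-open interval with ends $a$ and $b$ contains some positive integers and omits others.

By (\ref{E:sq1}), making the first move complements exactly one of $\iota',\kappa'$. After reversing the first move if necessary, we may therefore assume that the second move is charged. Again by (\ref{E:sq1}), we then have
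\begin{align*}
\iota'=\kappa'=\kappa=1-\iota\quad\mbox{if }r<\ell,\qquad\qquad
\iota'=\kappa'=\iota=1-\kappa\quad\mbox{if }r=\ell.
\end{align*}
The same equation describes the sequences $\varepsilon$ for $\tau^{ij}$. The new letter in the lower row complements the entry in its column, if there is one, of the sequence for inversion triples in the upper row. The new letter in the upper row complements the entry in its column of the sequence for queue inversion triples in the lower row. All other entries are as for the single moves.

By (R2), complementing all these sequences amounts to replacing $q$ by $q^{-1}$ in (\ref{E:L}) and (\ref{E:S}), up to a power of $q$. Below we use only those entries of the sequences that are given by the types. So we may assume $\iota'=\kappa'=1$.

{\em Case $r<\ell$.} Here $N'\le N$. By (R3), for $i\ne j$,
\begin{align*}
\inv(\tau^{ij})=N-i+j-1-\chi(i<j),\qquad \quinv(\tau^{ij})=J(i)-\chi(j<i)+J'(j),
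\end{align*}
and both statistics are at least $N-1$ when $i=j$. Put $m=N'$, $P=J$ and $P'=J'$.

{\em Case $r=\ell$.} Here $N'\ge N$, and $J'(j)=j-1$ for $j\le N$. By (R3), for $i\ne j$,
\begin{align*}
\quinv(\tau^{ij})=N-i+J'(j)-\chi(i<j),\qquad \inv(\tau^{ij})=i-1-\chi(j<i)+j-1,
\end{align*}
and both statistics are at least $N-1$ when $i=j$ or $j>N$. Put $m=N$, $P(i)=i-1$ and $P'(j)=j-1$.

In both cases $P:[1,N]\to[0,N-1]$ and $P':[1,m]\to[0,m-1]$ are bijections, with $P(i)=i-1$ for $i\le m$ and $P'(1)=0$. Moreover,
\begin{align}\label{E:SP}
\sum_{i=1}^N\beta_i\big(q^{N-i}-q^{P(i)}\big)=0,\qquad \sum_{j=1}^m\Delta'_j\big(q^{j-1}-q^{P'(j)}\big)=0.
\end{align}
These follow from (\ref{E:S}), except that the second is trivial when $r=\ell$. Reducing (\ref{E:L}) modulo $q^{N-1}$ gives
\begin{align}\label{E:mod}
\sum_{j=1}^m\sum_{i\ne j}(\beta_i+\Delta'_j)\big(q^{N-i-\chi(i<j)+j-1}-q^{P(i)-\chi(j<i)+P'(j)}\big)\equiv0\pmod{q^{N-1}}.
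\end{align}
For fixed $j$, both $N-i-\chi(i<j)$ and $P(i)-\chi(j<i)$ run through $[0,N-2]$ as $i\ne j$ varies. So the terms containing $\Delta'_j$ cancel by (\ref{E:SP}).

Suppose that some $\beta_i$ is nonzero, and let $i_0$ minimize $P(i)$ among such indices. Put $p=P(i_0)$. As $\beta_1=0$, we have $i_0>1$ and $1\le p\le N-1$. By (\ref{E:SP}), we have $N-i\ge p$ whenever $\beta_i\ne0$. For such $i$, the first exponent in (\ref{E:mod}) is therefore at least $p$. The second is at least $p-1$, with equality exactly for $(i,j)=(i_0,1)$. So the coefficient of $q^{p-1}$ in (\ref{E:mod}) is $-\beta_{i_0}\ne0$, a contradiction.
\end{proof}

\subsection{Determining the statistic}
Let $L$ be the number of rows of length at least two. If $L=0$, then (\ref{E:form}) imposes no condition. So assume $L\ge1$, in which case $L=h_2$. By Lemma \ref{L:equal} we may speak of {\em the} increment of a neutral move.

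\begin{lemma}\label{L:normal}
Consider a neutral move in a row $r\le L$, and let $M$ be larger than all the letters involved. The increment does not change if $v_{r+2},\ldots,v_\ell$ are replaced by $1$ and $v_1,\ldots,v_{r-2}$ are replaced by $M$. If the move is free, then we may also replace $v_{r+1}$ by $1$ and $v_{r-1}$ by $M$, when these rows exist.
\end{lemma}
\begin{proof}
We may assume that the move is $a\to b$ with $a<b$. Clear the rows $\ell,\ell-1,\ldots,r+2$ in turn. Only charged moves are used, so the increment is unchanged by Lemma \ref{L:indep}. If the move is free, then $v_{r+1}\notin(a,b]$, and row $r+1$ can be cleared using only letters outside $(a,b]$. These moves are not intertwined with the given one, so Lemma \ref{L:indep} applies again. In particular, two free moves $a\to b$ in the same row $r\le L$, with the same letters below that row, have the same increment.

Next raise $v_1,v_2,\ldots$ to $M$ in turn, up to row $r-2$, or up to row $r-1$ if the given move is free. None of these moves is intertwined with the given one. For row $r-1$ this is because neither $v_{r-1}$ nor $M$ lies in $[a,b)$. Each of them has $\iota'=0$, since the letter below is $M$ or $\infty$, and so it is charged or free. If it is charged, then $\delta_1=0$ by Lemma \ref{L:indep}. If it is free, then it stays free after the given move by Lemma \ref{L:square}(i). By the previous paragraph its increment is then unaffected by the given move, so again $\delta_1=0$.
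\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
We remove the three parts of (\ref{E:form}) one at a time.

{\em Free moves.} By Lemma \ref{L:normal}, a free move $a\to b$ in a row $r\le L$ has the same increment as the move $a\to b$ in the word $(M,\ldots,M,a,1,\ldots,1)$, for all large $M$. So the increment has the form $\phi_r(b)-\phi_r(a)$ for a function $\phi_r$. Put $\phi_r=0$ for $r>L$, and subtract $\sum_{(r,j)\in\mu}\phi_r(\tau(r,j))$ from $f$. This preserves (\ref{E:L}), and now every $f_k$ is invariant under free moves in the rows $r\le L$.

Two words $v,w$ with the same descent set and the same letters above row $L$ are joined by such moves. Indeed, their coordinatewise maximum also has that descent set, so we may assume $v\le w$ coordinatewise. Among the positions with $v_r<w_r$, take those with $w_r$ largest, and let $r$ be the lowest of these. If $w_{r+1}>w_r$ then $v_{r+1}=w_{r+1}$, and if $w_{r-1}\ge w_r$ then $v_{r-1}=w_{r-1}$. So raising $v_r$ to $w_r$ is a free move, and we can repeat. Padding columns with $1$'s, we conclude that $f_k(v)$ depends only on $\Des(v)\cap[2,h_k]$ for every $k\ge2$. We then regard $f_k$ as a function of this set.

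{\em Shifts.} Take an increasing shift in row $r$, where $2\le r\le\min(L,\ell-1)$. After the replacements of Lemma \ref{L:normal}, it changes the descent set from $\{r+1\}$ to $\{r\}$. Computing in the second column, we see that its increment is
\begin{align*}
\alpha_r=f_2(\{r\})-f_2(\{r+1\}\cap[2,L]),
\end{align*}
which depends only on $r$. Put $\alpha_r=0$ for $r>L$. For the column statistic $\dd_k$, a free move has increment $0$, and an increasing shift in row $r$ has increment $\chi(k=r)$. So after we subtract $\sum_k\alpha_k\dd_k$ from $f$, every $f_k$ is invariant under all neutral moves in the rows $r\le L$.

{\em What remains.} If $2\le r\le L$, $r\notin\Des(v)$ and $r+1\in\Des(v)$, then raising $v_r$ above both of its neighbours is a shift. Repeating this, we reach a word whose descents in $[2,L+1]$ form an initial segment of that interval. Hence two words with the same number of descents and the same letters above row $L$ are joined by neutral moves in the rows $r\le L$. Thus, for $k\le\mu_\ell$, the function $f_k$ has the form $\gamma_k$ in (\ref{E:form}); note that $\mu_\ell=1$ if $L<\ell$.

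Finally let $k>\mu_\ell$, so that $h_k\le\min(L,\ell-1)$. Let $D\subseteq[2,h_k]$ be nonempty, with largest element $r$. A shift in row $r$ takes a word with descent set $D'=(D\setminus\{r\})\cup\{r+1\}$ to one with descent set $D$. So $f_k(D)=f_k(D'\cap[2,h_k])$. Iterating, we find $f_k(D)=f_k(\varnothing)$. These constants can be absorbed into $\gamma_1$, and (\ref{E:form}) is proved.
\end{proof}

\begin{corollary}\label{C:weights}
Let $\omega(r,j)$ be real weights on the boxes of $\mu$, with $\omega=0$ outside $\mu$. The statistic $\sum_{z\in\Des(\tau)}\omega(z)$ can replace $\maj$ in (\ref{E:T1}) for all $\sigma\in\T(\mu)$ if and only if, for each $2\le r<\ell$, the difference $\omega(r,j)-\omega(r+1,j)$ is independent of $j\in[1,\mu_r]$. In particular, $(\inv,\Des)$ and $(\quinv,\Des)$ are equidistributed on every class if and only if $\ell\le2$ or $\mu_2=1$.
\end{corollary}
\begin{proof}
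The case $\ell=1$ is clear. For $\ell\ge2$, the differences are the increments of an increasing shift in row $r$, so the condition is necessary by Lemma \ref{L:equal}. If it holds, with common values $\alpha_r$, then the statistic equals $\sum_{r=2}^{\ell-1}\alpha_r\dd_r(\tau)+\sum_{j\le\mu_\ell}\omega(\ell,j)\des(\tau_j)$, which has the form (\ref{E:form}). The condition holds for all $\omega$ exactly when $\ell\le2$ or $\mu_2=1$, and for generic $\omega$ the statistic determines $\Des$.
\end{proof}

\begin{remark}
Neither hypothesis in the classification of Theorem \ref{T:A} can be dropped. If $\ell=1$, then (\ref{E:fg1}) shows that (a) forces $g$ to be the composition of $f$ with the reversal of the row. This is also sufficient, since the reversal interchanges $\inv$ and $\quinv$. If $f=g$ need not be a column statistic, then any function that is constant on the cycles of $\varphi$ satisfies (a). For $\mu=(2,2)$ the map $\varphi$ is an involution, while the four fillings with bottom row $\{1,2\}$ and top row $\{3,4\}$ share one profile.
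\end{remark}

\end{document}
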